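\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{A Torelli theorem for tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Allermann \cite{A12}, the indecomposable tropical vector bundles of rank $r$ and degree $d$ on an elliptic curve $X$ are parametrized by the curve $\gcd(r,d)\cdot X$. We classify the corresponding moduli spaces $M_X(r,d)$ in every higher genus. Starting from their description by coverings in \cite{GUZ22}, we write them as flat orbifolds, with the metric given by the principal polarizations. Then we construct cyclic coverings whose Jacobians remember the base curve. This leads to our main result: if the genus of $X$ and the rank $r$ are at least two, then $M_X(r,d)$ and $M_{X'}(r',d')$ are isometric if and only if $X\cong X'$, $r=r'$ and $d\equiv\pm d' \bmod r$. In contrast to the Torelli theorem for tropical Jacobians, this requires no connectivity hypothesis. Finally we show that the bundles with a fixed determinant determine the curve in every rank $r\geq3$ but not in rank two, and that without the metric the dependence on $d$ is governed by Swan modules and no longer by $\gcd(r,d)$ alone.
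\end{abstract}

\maketitle

\section{Moduli of tropical vector bundles}

In this section we will describe the space of indecomposable vector bundles on a tropical curve and explain when two such spaces are isomorphic.

\begin{notation}
A \emph{curve} $X$ is a compact connected metric graph of genus $g\geq1$ without points of valence one. (Attaching trees would not change any of the moduli spaces below.) Its regular invertible functions are the harmonic functions with integer slopes. Vector bundles, their degrees and indecomposability are understood as in \cite{A12} and \cite{GUZ22}. We write $X\cong X'$ if the two curves are isometric.

If $g\geq2$, the \emph{vertices} of $X$ are exactly its points of valence at least three, so loops and multiple edges may occur. If $g=1$, we declare one point to be a vertex. The length of an edge $e$ is denoted by $\ell(e)$.

A \emph{covering} $f:Y\to X$ is a finite topological covering that is a local isometry. The vertices of $Y$ are the preimages of those of $X$. If $Y$ is connected, then $G_Y:=\Aut(Y/X)$ acts freely on the points of $Y$, and hence on its edges. The order of $G_Y$ divides the degree of $f$, and $f$ is called \emph{Galois} if the two are equal.
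\end{notation}

\begin{definition}[Cycle lattices]
For a curve $Y$ let $C_0(Y)$ and $C_1(Y)$ be the groups of integral cellular chains. We equip $C_1(Y)\otimes\RR$ with the scalar product $\langle x,x'\rangle=\sum_e\ell(e)x_ex'_e$ and set
$$\Lambda_Y:=H_1(Y,\ZZ)\subseteq V_Y:=H_1(Y,\RR)\subseteq C_1(Y)\otimes\RR.$$
\end{definition}

By the Abel--Jacobi theorem \cite{MZ08} we have $\Pic^0(Y)=V_Y/\Lambda_Y$. Here the boundary of a chain (on a subdivision of $Y$) corresponds to the orthogonal projection of this chain to $V_Y$. The scalar product is the principal polarization, and the integral tangent vectors form the dual lattice $\Lambda_Y^*\subseteq V_Y$. In particular, every $\Pic^d(Y)$ is a flat torus.

Vector bundles are related to these tori by the following result of Gross, Ulirsch and Zakharov, for which we refer to \cite[section 3]{GUZ22}:

\begin{theorem}\label{thm-guz}
Push-forward gives a bijection between isomorphism classes of vector bundles of rank $r$ on $X$ and isomorphism classes of pairs $(f,L)$, where $f:Y\to X$ is a covering of degree $r$ and $L$ is a line bundle on $Y$. The bundle $f_*L$ has degree $\deg L$, and it is indecomposable if and only if $Y$ is connected.
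\end{theorem}

\begin{definition}[Moduli spaces]
The \emph{moduli space of indecomposable vector bundles} of rank $r$ and degree $d$ on $X$ is
$$M_X(r,d):=\coprod_Y\Pic^d(Y)/G_Y,$$
where $Y$ runs through the isomorphism classes of connected coverings of $X$ of degree $r$. Every component has dimension $r(g-1)+1$ and carries the quotient metric.
\end{definition}

We first make the role of the degree explicit:

\begin{lemma}\label{lemma-model}
Let $Y\to X$ be a connected covering, let $G:=G_Y$ and fix a vertex $y$ of $Y$. For $a\in G$ choose a path $\gamma_a$ from $y$ to $ay$ and let $t_a\in V_Y$ be its orthogonal projection.
\begin{enumerate}
\item We have $\Pic^d(Y)/G=V_Y/\Gamma_{Y,d}$ for the crystallographic group
$$\Gamma_{Y,d}:=\{x\mapsto ax+d\,t_a+\lambda\mid a\in G,\ \lambda\in\Lambda_Y\}.$$
\item The group $H^1(G,V_Y/\Lambda_Y)=H^2(G,\Lambda_Y)$ is cyclic of order $|G|$. It is generated by the class $\varepsilon_Y$ of the cocycle $a\mapsto t_a$, which does not depend on the choices made.
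\item If $g\geq2$, then $G$ acts faithfully on $V_Y$. Hence $\Gamma_{Y,d}$ has translation subgroup $\Lambda_Y$, and its group of linear parts, the \emph{point group}, is $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Identify $\Pic^d(Y)$ with $\Pic^0(Y)$ by $D\mapsto D-dy$ and use $aD-dy=a(D-dy)+d(ay-y)$.

(b): The two cohomology groups agree because $V_Y$ is a real vector space. In the exact sequence
\begin{equation}\label{eq-chains}
0\to\Lambda_Y\to C_1(Y)\to C_0(Y)\to\ZZ\to0
\end{equation}
the two middle terms are free $\ZZ G$-modules. So the connecting maps of Tate cohomology give an isomorphism $\ZZ/|G|=\widehat H^0(G,\ZZ)\to H^2(G,\Lambda_Y)$. They send $1$ first to the cocycle $a\mapsto ay-y$ and then to $(a,b)\mapsto\gamma_a+a\gamma_b-\gamma_{ab}$. The last chain is a cycle, so it equals its projection $t_a+at_b-t_{ab}$. Thus $\varepsilon_Y$ is the image of $1$.

(c): An element $a\neq1$ has no fixed point on $Y$. By the Lefschetz formula its trace on $V_Y$ is $1$, whereas $\dim V_Y\geq2$.
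\end{proof}

\begin{example}\label{ex-elliptic}
Let $X$ be a circle of length $L$. Its only connected covering of degree $r$ is the circle of length $rL$, and $G=\ZZ/r$ acts trivially on $V_Y$. If we measure $V_Y$ by lattice length, then $\Gamma_{Y,d}$ consists of the translations by $rL\ZZ+dL\ZZ=\gcd(r,d)L\ZZ$. Hence $M_X(r,d)=\gcd(r,d)\cdot X$. This is Allermann's classification \cite[theorem 3.3]{A12}.
\end{example}

\begin{remark}
Allermann's theorem has been extended to semi-homogeneous bundles on real tori in \cite{GKUW23} and to other structure groups in \cite{GKUZ25}. For curves of higher genus, \cite{GUZ22} and \cite{GKUZ25} present the moduli spaces as unions of finite quotients of tori, as we did above. This presentation does not tell us which of these spaces are isomorphic, that is, what replaces the invariant $\gcd(r,d)\cdot X$. For $r=1$ the answer is the theorem of Caporaso and Viviani \cite{CV10}: the Jacobian determines exactly the $3$-edge-connectivization of $X$ up to cyclic equivalence. We will give the answer for all $r\geq2$ in theorem \ref{thm-main}.
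\end{remark}

\begin{definition}[Isomorphisms of moduli spaces]
Consider two disjoint unions of quotients of Euclidean spaces by crystallographic groups. An \emph{affine isomorphism} between them consists of a bijection between their components and, for corresponding components $V/\Gamma$ and $V'/\Gamma'$, an affine bijection $V\to V'$ that conjugates $\Gamma$ to $\Gamma'$. It is an \emph{isometry} if all these maps are isometries.
\end{definition}

Every isometry between the metric spaces $V/\Gamma$ and $V'/\Gamma'$ arises in this way (cf.\ \cite[section 2]{L20}). So the word ``isometric'' may also be read in its naive sense.

\begin{lemma}\label{lemma-iso}
Let $X$ be a curve of genus $g\geq2$ and $X'$ a curve of genus $g'$.
\begin{enumerate}
\item If $r\geq2$ and $M_X(r,d)$ is affinely isomorphic to $M_{X'}(r',d')$, then $r=r'$ and $g=g'$.
\item Let $g'\geq2$ and let $Y\to X$ and $Y'\to X'$ be connected coverings. A linear bijection $\varphi:V_Y\to V_{Y'}$ is the linear part of an affine map conjugating $\Gamma_{Y,d}$ to $\Gamma_{Y',d'}$ if and only if
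$$\varphi(\Lambda_Y)=\Lambda_{Y'},\qquad\varphi G_Y\varphi^{-1}=G_{Y'}\qquad\text{and}\qquad\varphi_*(d\varepsilon_Y)=d'\varepsilon_{Y'}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a): As $X$ has a connected cyclic covering of degree $r$, the largest order of a point group of a component of $M_X(r,d)$ is $r$. In genus one the point group is trivial. Hence $g'\geq2$ and $r'=r$. Comparing dimensions gives $g'=g$.

(b): The first two conditions say that the translation subgroups and the point groups correspond. Once these are given, $\Gamma_{Y,d}$ is determined by the cocycle $a\mapsto d\,t_a$ with values in $V_Y/\Lambda_Y$. Conjugation by translations changes this cocycle by exactly the coboundaries.
\end{proof}

\section{Rigid coverings}

In this section we will show that every curve has a cyclic covering of any prescribed degree $r\geq2$ whose cycle lattice, together with the group action, lets us recover the curve. All curves in this section have genus at least two. We begin with some standard notions of graph theory.

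\begin{notation}\label{not-graphs}
Let $Y$ be a curve. We identify a set of vertices with the subgraph it induces, and we write $Y-S$ for the subgraph induced by the vertices outside $S$. An oriented edge $e$ defines the linear form $e^*:x\mapsto x_e$ on $\Lambda_Y$.

For a function $h$ on the vertices let $\delta h$ be the chain whose coefficient on an edge from $y$ to $z$ is $h(y)-h(z)$. If $h$ is the indicator function of a set $U$, we write $\delta(U)$. The chains $\delta h$ with integral $h$ form the \emph{cut lattice}. It consists of all $c\in C_1(Y)$ with $\sum_ec_ex_e=0$ for all $x\in\Lambda_Y$.

The minimal non-empty supports of cycles are the \emph{circuits}, and those of elements of the cut lattice are the \emph{bonds}. The support of $\delta(U)$ is a bond if and only if $U$ and its complement are non-empty and connected. Every element of the cut lattice with this support is then a multiple of $\delta(U)$. An edge $e$ is a \emph{bridge} if $e^*=0$. Two distinct edges satisfy $e_1^*=\pm e_2^*\neq0$ if and only if they form a bond.

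Two edges of a graph belong to the same \emph{block} if they are equal or lie on a common circuit. This is an equivalence relation, and every block is connected. A connected graph without loops and cut vertices has at most one block.
\end{notation}

The first step is to recover the edges. The following lemma is an equivariant form of a fact that underlies \cite{CV10}, and we give a direct proof.

\begin{lemma}\label{lemma-edges}
Let $Y\to X$ and $Y'\to X'$ be connected Galois coverings with the same group $G$, and let $\varphi:\Lambda_Y\to\Lambda_{Y'}$ be a $G$-equivariant isometry. Assume that $Y$ has no bridge, that every bond of $Y$ with two edges lies over a single edge of $X$, and that $X'$ has at most as many edges as $X$. Then $\varphi$ extends to an equivariant isomorphism $C_1(Y)\to C_1(Y')$ that maps oriented edges to oriented edges of the same length.
\end{lemma}
\begin{proof}
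For $x\in\Lambda_Y$ we have
$$\sum_e\ell(e)\,|e^*(x)|=\min\Big\{\sum_i\langle\lambda_i,\lambda_i\rangle\ \Big|\ x=\sum_i\lambda_i,\ \lambda_i\in\Lambda_Y\Big\}.$$
Indeed, ``$\leq$'' follows from the triangle inequality and $|n|\leq n^2$ for $n\in\ZZ$. Equality is attained by writing $x$ as a sum of oriented circuits without cancellation. The same formula holds for $Y'$, so
$$\sum_e\ell(e)\,|e^*|=\sum_{e'}\ell(e')\,|e'^*\circ\varphi|.$$
All non-zero forms occurring here are primitive, as they take the value $1$. Moreover, the absolute values of pairwise non-proportional linear forms are linearly independent. Let us put two non-bridges into the same class if their forms agree up to sign. Then $\varphi$ induces an equivariant bijection between the classes of $Y$ and those of $Y'$, and corresponding classes have the same total length.

By assumption, the $G$-orbits of classes of $Y$ correspond bijectively to the edges of $X$. Every orbit of classes of $Y'$ is the preimage of a non-empty set of edges of $X'$, and these sets are disjoint. As $X'$ has at most as many edges as $X$, each of these sets consists of a single edge and every edge of $X'$ occurs. We obtain a bijection between the edges of $X$ and $X'$. It preserves lengths, since the total length of an orbit of classes is $|G|$ times the length of the edge below it.

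Finally, over each edge of $X$ choose one oriented edge $e$ of $Y$, and choose an oriented edge $e'$ of $Y'$ with $e'^*\circ\varphi=e^*$. As $G$ acts freely on edges, $ae\mapsto ae'$ for $a\in G$ defines an equivariant isomorphism $C_1(Y)\to C_1(Y')$. It extends $\varphi$ because $(ae')^*\circ\varphi=(ae)^*$.
\end{proof}

To recover the vertices as well we need coverings that are sufficiently connected. We describe coverings with group $\ZZ/r$ by labelling the oriented edges of $X$: an edge from $u$ to $v$ with label $k$ lifts to edges from $u_i$ to $v_{i+k}$ for $i\in\ZZ/r$.

\begin{definition}[$3$-connected curves]
A curve $Y$ is \emph{$3$-connected} if it has no loop, has at least three vertices, and has the following property: for every set $S$ of at most two points of $Y$, vertices or not, the vertices outside $S$ lie in one connected component of $Y\setminus S$.
\end{definition}

The induction in the next proof is modelled on the construction of $3$-connected graphs in \cite{BG69}.

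\begin{lemma}\label{lemma-three}
For every $r\geq3$, every curve $X$ has a $3$-connected Galois covering $Y$ with group $\ZZ/r$.
\end{lemma}
\begin{proof}
In genus two there are three graphs. We label three parallel edges by $0,1,2$, two loops joined by a bridge by $1,1$, and two loops at the same vertex by $1,2$. In the last case with $r=3$ the covering is a triangle with doubled edges. In all other cases its underlying simple graph is connected and vertex-transitive of valence at least three, so it has vertex connectivity at least three \cite[theorem 3.4.2]{GR01}. Hence in every case any two vertices are joined by three internally disjoint paths, and $Y$ is $3$-connected.

Now let $g\geq3$ and remove from $X$ an open edge $e$ that is not a bridge. If $e$ is a loop at a trivalent vertex, remove also this vertex and the open bridge ending in it. We obtain a curve $X_0$ of genus $g-1$. By induction it has a $3$-connected covering $Y_0$ with group $\ZZ/r$, which we will extend to $X$.

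By a \emph{multi-edge} of $Y_0$ we mean the union of all closed edges joining two given adjacent vertices. We will use two observations.

First, a fibre of $Y_0\to X_0$ meets a multi-edge $B$ in at most two points. This is clear for a fibre consisting of vertices. Otherwise a deck transformation relating two points of the fibre in $B$ permutes the two vertices of $B$, and there are at most two such transformations. As $r\geq3$, every fibre has a point outside $B$.

Second, let $S$ be a set of at most two points, and let $Z$ be the component of $Y_0\setminus S$ that contains the vertices of $Y_0$ outside $S$. Call the points of $Y_0\setminus(S\cup Z)$ \emph{cut off}. Such a point lies on an edge and has a point of $S$ on either side in the closed edge. Two closed edges with two common points are equal or parallel. So if there are cut-off points, then they lie together with $S$ in one multi-edge $B$, and $Y_0\setminus B\subseteq Z$.

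\emph{Case 1: Only $e$ was removed.} Let $p,q\in X_0$ be its endpoints, which may coincide. We choose lifts $\tilde p,\tilde q$ and let $Y$ be $Y_0$ together with an edge from $a\tilde p$ to $a\tilde q$ for each $a\in\ZZ/r$. If $p$ and $q$ are both vertices of $X_0$, we only require $\tilde p\neq\tilde q$. If, say, $p$ is not a vertex, we choose $\tilde q$ outside the multi-edge of $\tilde p$. Then $Y$ has no loop, and every new vertex is joined by a new edge to a point outside its own multi-edge. If a new vertex is cut off by $S\subseteq Y$, then this new edge avoids $S$ and ends in $Z$. Hence $Y$ is $3$-connected.

\emph{Case 2: A loop and a bridge were removed.} Let $p\in X_0$ be the remaining endpoint of the bridge, and give the loop the label $1$. Then $Y$ consists of $Y_0$ and a circuit with $r$ vertices, which are joined by new edges to the $r$ lifts of $p$. If $S\subseteq Y$ cuts off some point of $Y_0$, then $S\subseteq B$. In this case the new circuit is joined to $Z$ through a lift of $p$ outside $B$, and every lift of $p$ outside $S$ is joined to the circuit. If no point is cut off, then $Y_0\setminus S=Z$. Every vertex of the new circuit is joined to $Y_0$ by three paths that have only this vertex in common. If the vertex is not in $S$, one of these paths avoids $S$. Again $Y$ is $3$-connected.
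\end{proof}

This lemma fails for $r=2$, since for instance the two preimages of a cut vertex separate every double covering. The next two lemmas provide a substitute.

\begin{lemma}\label{lemma-double}
Every curve $X$ has a connected double covering without loops that has the following property: if $S$ is a set of at most two vertices of $X$ and $K$ is a component of $X-S$, then the subgraph $H$ formed by all edges meeting $K$ has connected preimage.
\end{lemma}
\begin{proof}
We have to label the edges by $\ZZ/2$ in such a way that all loops have label $1$ and every $H$ contains an \emph{odd} circuit, meaning one whose labels add up to $1$. The case $S=\emptyset$ then shows that the covering is connected. If $X$ has only one vertex, there is nothing more to do.

Otherwise choose a path in $X$ with the largest possible number of vertices, none of them repeated, and let $\rho,\rho'$ be its ends. All neighbours of $\rho$ and $\rho'$ lie on this path. Let $T$ be the spanning tree produced by a depth-first search that starts at $\rho$ and first runs along the path. Every edge outside $T$ is a loop or joins a vertex to one of its ancestors. Hence $\rho$ and $\rho'$ are leaves of $T$, and for every leaf $x$ all neighbours of $x$ lie on one path in $T$ starting at $x$. Moreover, the only two distinct leaves that can be adjacent are $\rho$ and $\rho'$.

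A leaf $x$ without a loop meets at least two edges outside $T$. Among them we \emph{mark} one whose other end is farthest from $x$ in $T$. If both $\rho$ and $\rho'$ have to mark an edge joining them, we let them mark the same edge. Thus every leaf $x$ without a loop meets exactly one marked edge $xb$, and it meets an unmarked edge $xa$ outside $T$ such that $a\neq x$ lies on the path $T[x,b]$. We give the label $1$ to the unmarked edges outside $T$ and the label $0$ to all other edges.

Now let $S$, $K$ and $H$ be given. The forest $T\cap H$, taken on all vertices of $H$, has at most two components. Indeed, if $S\neq\emptyset$, then every component contains a vertex of $S$.

Assume first that $K$ contains a leaf $x$ of $T$. If $x$ has a loop, we are done. Otherwise two of the vertices $x,a,b$ (where possibly $a=b$) lie in the same component of $T\cap H$. So $H$ contains $T[x,a]$ or $T[a,b]$. In the first case $T[x,a]$ and $xa$ form an odd circuit, and in the second case $T[a,b]$, $xa$ and $xb$ do.

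Assume now that $K$ contains no leaf of $T$. Then all leaves of $T\cap H$ lie in $S$. So $T\cap H$ is a path whose ends form $S$ and whose inner vertices form $K$. A vertex of $K$ meets some edge outside $T$. If this edge is unmarked, it closes an odd circuit with a part of the path. Otherwise it is the marked edge $xb$ of a leaf $x\in S$, with $b\in K$. Then $a\in K$ as well, and $xa$ closes an odd circuit in $H$.
\end{proof}

\begin{lemma}\label{lemma-blocks}
Let $f:Y\to X$ be a covering as in lemma \ref{lemma-double} and $\iota$ its involution. Let $y$ be a vertex of $Y$ and $D$ a component of $Y-\{y,\iota y\}$.
\begin{enumerate}
\item $D$ is adjacent to both $y$ and $\iota y$. In particular, $Y-\{y\}$ is connected.
\item In the graph $D\cup\{y\}$, the block of any edge $e$ of $D$ contains $\iota e$ or an edge at $y$.
\item $Y$ has no bridge, and every bond with two edges has the form $\{e,\iota e\}$.
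\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a set of at most two vertices of $X$, and let $C$ be a component of $Y-f^{-1}(S)$ with $C\neq\iota C$. By lemma \ref{lemma-double}, $C$ and $\iota C$ have a common neighbour. Therefore
\begin{equation}\label{eq-fibre}
\text{$C$ is adjacent to both points of the fibre over some vertex in $S$.}
\end{equation}

(a): This is clear if $D=\iota D$, and it follows from \eqref{eq-fibre} otherwise.

(b): For $w\in D$ call a component $C$ of $D-\{w\}$ \emph{small} if $\iota w\notin C$. Then $C$ is a component of $Y-\{y,\iota y,w,\iota w\}$ that is adjacent to $w$ but not to $\iota w$. Hence $C$ and $\iota C$ are disjoint, and by \eqref{eq-fibre} both are adjacent to $y$.

If $D\cup\{y\}$ has no cut vertex, the claim is clear. So let $w$ be a cut vertex. Then $w\in D$, and some component $C_0$ of $D-\{w\}$ is not adjacent to $y$. It is not small, so $\iota w\in C_0$ and $D=\iota D$.

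We claim that $D$ has no cut vertex. If $w$ were one, then $D-\{w\}$ would have a small component $C$. The set $\iota C$ avoids $w$ and is adjacent to $\iota w$, so it would be contained in $C_0$. This is impossible as $\iota C$ is adjacent to $y$. Hence $C_0=D-\{w\}$. If another vertex $w'$ were a cut vertex of $D$, then $D-\{w'\}$ would have a small component $C$. One of the disjoint sets $C$ and $\iota C$ would avoid $w$ and thus lie in $C_0$, which gives the same contradiction. So all edges of $D=\iota D$ lie in one block.

(c): As $Y$ has no loop and all its vertices have valence at least three, an endpoint of a bridge would be a cut vertex. So would a common vertex of two edges $e,e_1$ that form a bond. Both are excluded by (a).

Now let $\{e,e_1\}$ be a bond and $z$ an endpoint of $e$. Then $e_1$ is an edge of $Y-\{z\}$ that lies on no circuit of this graph. By (b), applied to $y=\iota z$, it cannot be an edge of $Y-\{z,\iota z\}$. So $\iota z$ is an endpoint of $e_1$. This holds for both endpoints $z$ of $e$, so $e_1$ and $\iota e$ have the same ends. If they were distinct, they would form a circuit containing $e_1$ but not $e$, which is impossible.
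\end{proof}

We can now prove the statement announced at the start of this section. For $r\geq3$ the remaining argument is the usual proof of Whitney's theorem \cite{W33} for $3$-connected graphs.

\begin{theorem}[Rigid coverings]\label{thm-rigid}
Let $X$ be a curve and $r\geq2$. There is a connected Galois covering $Y\to X$ with group $\ZZ/r$ that has the following property. Let $X'$ be a curve with at most as many edges as $X$, let $Y'\to X'$ be a connected Galois covering with group $\ZZ/r$, and let $\varphi:\Lambda_Y\to\Lambda_{Y'}$ be an equivariant isometry. Then $X\cong X'$. If $r\geq3$, then moreover $\varphi$ or $-\varphi$ is induced by an equivariant isometry $Y\to Y'$.
\end{theorem}
\begin{proof}
We take $Y$ from lemma \ref{lemma-three} if $r\geq3$ and from lemma \ref{lemma-double} if $r=2$. The hypotheses of lemma \ref{lemma-edges} hold, because a $3$-connected curve has no bond with at most two edges and because of lemma \ref{lemma-blocks}(c). So we may identify the oriented edges of $Y$ and $Y'$, compatibly with the group action, the lengths and $\varphi$. Then $Y$ and $Y'$ have the same cycles, and hence the same cut lattice, circuits and bonds. We write $\delta'$ for the operator $\delta$ of $Y'$.

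For every vertex $y$ of $Y$ the graph $Y-\{y\}$ is connected. Hence
$$\delta(\{y\})=\delta'(U)$$
for a set $U$ of vertices of $Y'$ such that $U$ and its complement are connected.

\emph{The case $r\geq3$.} The edges of $Y-\{y\}$ form a single block of this graph, so they form a connected subgraph of $Y'$ as well. Therefore $U$ or its complement contains no edge and is a single vertex $\psi(y)$. We obtain $\delta(\{y\})=s(y)\,\delta'(\{\psi(y)\})$ with $s(y)=\pm1$.

As $Y$ is connected and has at least three vertices, distinct vertices meet distinct sets of edges. So $\psi$ is injective. An edge from $y$ to $z$ in $Y$ thus joins $\psi(y)$ and $\psi(z)$ in $Y'$, and comparing its coefficients gives $s(y)=s(z)$. Hence $s$ is constant, and $\psi$ is an equivariant isometry $Y\to Y'$ inducing $s\varphi$.

\emph{The case $r=2$.} Fix $y$ and $U$. We also have $\delta(\{\iota y\})=\delta'(\iota U)$. We divide the vertices of $Y'$ into four parts: $P:=U\cap\iota U$, $W:=U\setminus\iota U$, its image $\iota W$, and the rest $Q$. The two equations give the following table, in which $D$ denotes a component of $Y-\{y,\iota y\}$.
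\begin{center}
\begin{tabular}{l|l}
position of an edge in $Y$ & its position in $Y'$\\ \hline
inside $D$ & inside one of the four parts\\
from $y$ to $\iota y$ & from $W$ to $\iota W$\\
from $y$ to $D$ & from $P$ to $\iota W$, or from $W$ to $Q$\\
from $\iota y$ to $D$ & from $P$ to $W$, or from $\iota W$ to $Q$
\end{tabular}
\end{center}
We will show that $W$ is a single vertex.

Write $\delta'(P)=\delta h$. As $P=\iota P$, the function $h\circ\iota-h$ is constant. It also changes its sign under $\iota$, so it is zero and $h(y)=h(\iota y)$. By the first row, $h$ is constant on each $D$. So all edges from $\{y,\iota y\}$ to a given $D$ have the same coefficient in $\delta'(P)$: either all of them start in $P$ or none does. Set $y_D:=y$ in the first case and $y_D:=\iota y$ in the second. Then the edges between $y_D$ and $D$ do not meet $W$, and those between $\iota y_D$ and $D$ have exactly one end in $W$.

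The support of $\delta'(W)$ therefore consists of the edges between $y$ and $\iota y$ and, for all $D$, the edges between $\iota y_D$ and $D$. In $Y$ these are exactly the edges between the two complementary sets
$$\{y\}\cup\bigcup_{y_D=y}D\qquad\text{and}\qquad\{\iota y\}\cup\bigcup_{y_D=\iota y}D.$$
Both sets are connected by lemma \ref{lemma-blocks}(a). So this support is a bond, and $W$ is non-empty and connected.

Suppose that $W$ contains an edge $e$. By the table, $e$ is an edge of some $D$. Its block in $D\cup\{y_D\}$ is connected in $Y'$ and contains no edge with exactly one end in $W$. So the whole block lies inside $W$. But by lemma \ref{lemma-blocks}(b) it contains $\iota e$, which lies inside $\iota W$, or an edge between $y_D$ and $D$, which does not meet $W$. This contradiction shows that $W=\{w\}$.

Let $v$ be the image of $y$ in $X$ and $\psi(v)$ the image of $w$ in $X'$. By the table, an edge of $X$ meets $v$ if and only if the corresponding edge of $X'$ meets $\psi(v)$. As neither $Y$ nor $Y'$ has loops, the table also shows that the loops at $v$ correspond exactly to the loops at $\psi(v)$. We construct such a $\psi(v)$ for every vertex $v$ of $X$.

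If $\psi$ is injective, it defines an isometry $X\to X'$. Otherwise two vertices of $X$ meet the same edges, so $X$ consists of two vertices joined by parallel edges. The curve $X'$ has the same genus and the same number of edges, so it has two vertices as well. All its edges meet $\psi(v)$ and none of them is a loop. Hence $X\cong X'$ in this case, too.
\end{proof}

\section{Vector bundles on curves of higher genus}

In this section we will classify the spaces $M_X(r,d)$ in genus at least two. Afterwards we will see what happens if the determinant is fixed or the metric is forgotten. Our main result is the following:

\begin{theorem}[Torelli theorem for tropical vector bundles]\label{thm-main}
Let $X$ be a curve of genus at least two, let $r\geq2$ and $d\in\ZZ$. Let $X'$ be any curve, $r'\geq1$ and $d'\in\ZZ$. Then $M_X(r,d)$ and $M_{X'}(r',d')$ are isometric if and only if
$$X\cong X',\qquad r=r'\qquad\text{and}\qquad d\equiv\pm d'\pmod r.$$
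\end{theorem}
\begin{proof}
For every connected covering $Y$ of degree $r$ we have $r\varepsilon_Y=0$. So the conditions are sufficient by lemma \ref{lemma-iso}(b) with $\varphi=\pm\id$.

Conversely, let an isometry be given. By lemma \ref{lemma-iso}(a) the ranks and the genera agree. By symmetry we may therefore assume that $X'$ has at most as many edges as $X$. Let $Y\to X$ be the covering of theorem \ref{thm-rigid}. Its component is mapped to the component of some connected covering $Y'\to X'$ of degree $r$. Lemma \ref{lemma-iso}(b) gives an isometry $\varphi:\Lambda_Y\to\Lambda_{Y'}$ that conjugates $G_Y=\ZZ/r$ to $G_{Y'}$ and satisfies $\varphi_*(d\varepsilon_Y)=d'\varepsilon_{Y'}$. In particular $Y'\to X'$ is Galois, and we identify its group with $\ZZ/r$ by means of $\varphi$. Now theorem \ref{thm-rigid} yields $X\cong X'$.

Moreover, we have $\varphi_*\varepsilon_Y=\pm\varepsilon_{Y'}$. For $r\geq3$ this holds because $\pm\varphi$ is induced by an equivariant isometry $Y\to Y'$. For $r=2$ it holds because both sides generate a group of order two. As $\varepsilon_{Y'}$ has order $r$, we conclude that $d\equiv\pm d'\pmod r$.
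\end{proof}

\begin{remark}
The range of theorem \ref{thm-main} is optimal. In genus one the degree enters only through $\gcd(r,d)$, by example \ref{ex-elliptic}. In rank one the moduli space does not depend on the lengths of the bridges of $X$.
\end{remark}

Rigid double coverings also apply to bundles with a given determinant.

\begin{definition}[Fixed determinant]
Let $D\in\Pic(X)$. The space of all vector bundles of rank $r$ with determinant $D$, decomposable or not, is
$$S_X(r,D):=\coprod_{f:Y\to X}\{E\in\Pic(Y)\mid f_*E=D\}/\Aut(Y/X).$$
Here $f$ runs through the isomorphism classes of all coverings of degree $r$, and $f_*$ is the push-forward of divisor classes. If $Y$ is disconnected, then $\Pic(Y)$ carries the product metric.
\end{definition}

\begin{theorem}\label{thm-det}
Let $X$ and $X'$ be curves of genus at least two and let $r\geq3$. If $S_X(r,D)$ and $S_{X'}(r,D')$ are isometric for some $D$ and $D'$, then $X\cong X'$.
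\end{theorem}
\begin{proof}
A covering with $k$ connected components contributes components of dimension $r(g-1)+k-g$. The largest value is $(r-1)g$, so the genera agree. The components of dimension $(r-1)g-1$ come from the disjoint unions of a connected double covering $f:Z\to X$, with involution $\iota$, and $r-2$ copies of $X$. Once the degrees on these $r-1$ curves are fixed, the divisor classes with push-forward $D$ form a torus with tangent space
$$T=\Big\{(z,x_1,\ldots,x_{r-2})\in V_Z\times V_X^{r-2}\ \Big|\ f_*z+\sum_ix_i=0\Big\}.$$
Its lattice consists of the tuples of integral cycles in $T$.

The automorphism group of the covering is $A=\langle\iota\rangle\times\mathfrak S_{r-2}$. The fixed space of $\iota$ in $T$ has codimension $g-1$. The fixed space of an element with non-trivial permutation part has codimension at least $g$, as one sees on the subspace $z=0$. In particular $A$ acts faithfully, and the point group of our component is the stabilizer of the degrees. It has order $2(r-2)!$ if and only if the degrees on the copies of $X$ are all equal. Such components exist for every $Z$.

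From such a component we can read off $T$, its lattice and the group $A$, and hence also $\iota$. Let $T^-$ be the $(-1)$-eigenspace of $\iota$ and $T^+$ the space of $A$-invariants. Then $T^-\oplus T^+$ is the subspace $x_1=\ldots=x_{r-2}$, and the coordinate $z$ identifies it with $V_Z$. The orthogonal projection onto this subspace averages the $x_i$, so it maps the lattice onto $\Lambda_Z$. On $T^-$ the scalar product agrees with that of $V_Z$. On $T^+$ it is $1+\frac2{r-2}$ times that of $V_Z$, because $\langle f_*z,f_*z\rangle=2\langle z,z\rangle$ if $z=\iota z$.

Hence $S_X(r,D)$ determines the set of all lattices with involution $(\Lambda_Z,\iota)$ up to equivariant isometry. We may assume that $X'$ has at most as many edges as $X$, and the claim follows from theorem \ref{thm-rigid} for double coverings.
\end{proof}

The next two examples show that theorem \ref{thm-det} is false for $r=2$, and that the metric in theorem \ref{thm-main} cannot be replaced by the integral affine structure. Both use the following computation.

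\begin{remark}\label{rem-loop}
Suppose that $X$ contains a loop of length $a$ whose vertex meets just one other edge, a bridge of length $c$. Set $b:=a+4c$. For a cycle on a double covering let $m$ and $n$ be the sum and the difference of its coefficients on the two lifts of the loop. If the preimage of the loop is disconnected, then the two lifts of the bridge have coefficient $0$, and these four edges contribute $\frac12(am^2+an^2)$ to the squared norm. If it is connected, then the lifts of the bridge have coefficients $n$ and $-n$, and the contribution is $\frac12(am^2+bn^2)$. For anti-invariant cycles we have $m=0$, so in the connected case only $b$ matters (cf.\ the simplification of double covers in \cite{RZ23}).
\end{remark}

\begin{example}
Let $H$ be the circle $\RR/9\ZZ$ with loops of length one attached at $0,3,6$, and let $p_1,p_2,p_3$ be the points $1,4,7$. The isometries of $H$ that preserve $\{p_1,p_2,p_3\}$ induce exactly the cyclic permutations of this set. We obtain a curve $X$ of genus seven by attaching at each $p_i$ a bridge of length $4-i$ that ends in a loop of length $4i$. Thus $b=16$ for all three loops. Let $X'$ be the curve in which the parts attached at $p_1$ and $p_2$ are exchanged. An isometry $X\to X'$ would restrict to an isometry of $H$ inducing the transposition $\tau=(1\,2)$. So $X\not\cong X'$.

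We claim that $S_X(2,0)$ and $S_{X'}(2,0)$ are isometric. The components belonging to the trivial covering depend only on the Jacobians, which agree. For a connected double covering $f:Z\to X$, the kernel of $f_*$ on $\Pic^0(Z)$ consists of two translates of the torus defined by the lattice $\Lambda_Z^-$ of anti-invariant cycles \cite[proposition 6.1]{JL18}. The involution acts on this kernel as $-1$. So the quotient consists of two copies of that torus modulo $\pm1$, and it depends only on $\Lambda_Z^-$.

The covering $Z$ is given by a double covering $Z_H$ of $H$ and the set $O\subseteq\{1,2,3\}$ of positions whose loop has connected preimage. By remark \ref{rem-loop}, $\Lambda_Z^-$ is the orthogonal sum of a lattice that depends only on $(Z_H,O)$ and of one lattice of rank one for each loop outside $O$, which depends only on the length of this loop. For every $O$ choose a rotation $\sigma$ of $H$ with $\sigma(O)=\tau(O)$. Then $(Z_H,O)\mapsto(\sigma Z_H,\tau O)$ is a bijection between the connected double coverings of $X$ and $X'$ that preserves $\Lambda^-_Z$ up to isometry. This proves the claim.
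\end{example}

\begin{example}\label{ex-integral}
Let $X$ and $X'$ consist of three bridges that start in a common vertex and end in loops of lengths $(a_1,a_2,a_3)=(3,5,7)$. Let the bridges have lengths $\frac18(5,89,41)$ in $X$ and $\frac18(49,1,85)$ in $X'$. Then $X\not\cong X'$, and $(b_1,b_2,b_3)$ equals $\frac{11}2(1,9,5)$ and $\frac{11}2(5,1,9)$, respectively. We claim that for every $d$ there is an affine isomorphism $M_X(2,d)\to M_{X'}(2,d)$ that preserves the lattices of integral tangent vectors.

The connected double coverings $Y$ correspond to the non-empty sets $O\subseteq\{1,2,3\}$ of loops with connected preimage. By remark \ref{rem-loop} we have
$$\Lambda_Y=\Big\{(m,n)\in\ZZ^3\times\ZZ^3\ \Big|\ m\equiv n\bmod2,\ \sum_{i\in O}n_i=0\Big\}$$
with $\iota(m,n)=(m,-n)$. Twice the squared norm is
$$\sum_ia_im_i^2+\sum_{i\in O}b_in_i^2+\sum_{i\notin O}a_in_i^2.$$
It suffices to match the coverings $Y$ and $Y'$ in such a way that there are equivariant isomorphisms $\varphi,\chi:\Lambda_Y\to\Lambda_{Y'}$ with $\langle\varphi x,\chi x'\rangle=\langle x,x'\rangle$. Indeed, then $\varphi(\Lambda_Y^*)=\Lambda_{Y'}^*$, and $\varphi_*\varepsilon_Y=\varepsilon_{Y'}$ holds automatically.

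Write $A\sim A'$ if $BAC=A'$ for unimodular integer matrices $B,C$ that are congruent to the identity modulo $2$. Applied separately to $m$ and to the free coordinates of $n$, such matrices preserve $\Lambda_Y$ and commute with $\iota$. So we only have to compare the Gram matrices in $m$ and in $n$ up to $\sim$. If $p,q$ are odd and coprime and $sp+4tq=1$, then
$$\begin{pmatrix}s&2t\\-2q&p\end{pmatrix}\begin{pmatrix}p&0\\0&q\end{pmatrix}\begin{pmatrix}1&-2tq\\2&sp\end{pmatrix}=\begin{pmatrix}1&0\\0&pq\end{pmatrix}.$$
Hence diagonal matrices of the same size with pairwise coprime odd entries are equivalent if their determinants agree. In particular, renumbering the loops does not change the class of the Gram matrix in $m$.

If $|O|=1$, the forms for $X$ and $X'$ are equal. If $|O|=3$, we renumber the loops so that the $b_i$ agree. If $O=\{i,j\}$ and $k$ is the third index, the Gram matrix in $n$ is $\diag(b_i+b_j,a_k)$. Its entries are $(77,3)$, $(33,5)$, $(55,7)$ for $X$ and $(33,7)$, $(55,3)$, $(77,5)$ for $X'$. In both lists the determinants are $231$, $165$, $385$. Matching the coverings in this order proves the claim.
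\end{example}

It remains to ask whether the dependence on $\gcd(r,d)$ in Allermann's theorem survives at least on the level of affine isomorphisms. For this we need some facts on a finite group $G$. All $\ZZ G$-modules will be finitely generated.

\begin{remark}\label{rem-swan}
Let $u$ be an integer prime to $|G|$ and let $N:=\sum_{a\in G}a$. The ideal $(N,u)\subseteq\ZZ G$ is called a \emph{Swan module}. It is projective, and up to isomorphism it depends only on $u$ modulo $|G|$ \cite{S60}. If two terms of a short exact sequence have finite free resolutions, then so does the third, and a projective module has one if and only if it is stably free. By the sequence
$$0\to\ZZ/u\to\ZZ G/u\to\ZZ G/(N,u)\to0,$$
the module $(N,u)$ is therefore stably free if and only if the trivial module $\ZZ/u$ has a finite free resolution.

We will also use three standard results. We have $\operatorname{Ext}^1_{\ZZ G}(M,P)=0$ if $M$ is $\ZZ$-free and $P$ is projective, and a cohomologically trivial $\ZZ$-free module is projective \cite[chapter VI]{Br82}. A stably free $\ZZ G$-module of rank at least two is free, by the cancellation theorem in \cite[chapter IV]{Ba68}.
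\end{remark}

The way in which Swan modules enter the next proof is familiar from the theory of $k$-invariants, see \cite{S60} and \cite{D76}.

\begin{theorem}[Affine classification]\label{thm-affine}
Let $X$ and $X'$ be curves of genus $g\geq2$ and let $r\geq2$. Consider the following statements:
\begin{enumerate}
\item $M_X(r,d)$ and $M_{X'}(r,d')$ are affinely isomorphic.
\item For every group $G$ of order $r$ that can be generated by $g$ elements there is an integer $u$ prime to $r$ such that $d'\equiv ud\pmod r$ and $(N,u)$ is stably free over $\ZZ G$.
\end{enumerate}
Then (a) implies (b), and in particular $\gcd(r,d)=\gcd(r,d')$. If $g\geq2\log_2r+2$, then (a) and (b) are equivalent.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b): Choose a connected Galois covering $Y\to X$ with group $G$. By lemma \ref{lemma-iso}(b) there are a Galois covering $Y'\to X'$ with group $G$ and an equivariant isomorphism $\varphi:\Lambda_Y\to\Lambda_{Y'}$ with $\varphi_*(d\varepsilon_Y)=d'\varepsilon_{Y'}$. By the vanishing of $\operatorname{Ext}^1$ we can extend $\varphi$ step by step to a morphism between the sequences \eqref{eq-chains} for $Y$ and $Y'$. On $\ZZ$ it is multiplication by some integer $u$, so $\varphi_*\varepsilon_Y=u\varepsilon_{Y'}$. Hence $u$ is prime to $r$ and $d'\equiv ud\pmod r$. The mapping cone is a finite free resolution
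$$0\to C_1(Y)\to C_1(Y')\oplus C_0(Y)\to C_0(Y')\to\ZZ/u\to0,$$
so $(N,u)$ is stably free.

(b) $\Rightarrow$ (a): A homotopy equivalence between $X$ and $X'$ identifies their coverings together with the modules $\Lambda_Y$ and the classes $\varepsilon_Y$. So we may assume that $X=X'$. Set $k:=\lfloor\log_2r\rfloor+1$, so that $k\geq2$ and $g\geq2k$. Note that every generating set of a group of order at most $r$ contains a generating subset with at most $k$ elements.

Let $Y\to X$ be a connected covering of degree $r$ and $G:=G_Y$. We apply (b) to $G\times\ZZ/(r/|G|)$ and restrict to $G$. This gives an integer $u$ prime to $r$ with $d'\equiv ud\pmod r$ such that $\ZZ/u$ has a finite free resolution over $\ZZ G$. By lemma \ref{lemma-iso}(b) it suffices to find an automorphism of the $\ZZ G$-module $\Lambda_Y$ that acts on $H^2(G,\Lambda_Y)$ as multiplication by $u$.

The free group $\pi_1(Y/G)$ has rank at least $2k$. It has a basis of which all but $k$ elements map to $1\in G$: choose $k$ basis elements whose images generate $G$, and multiply the others by suitable words in them. Hence $\Lambda_Y$ is the direct sum of a free module of rank at least $k$ and of $\Lambda_0:=\Lambda_{Y_0}$, where $Y_0$ is a connected Galois covering with group $G$ of a wedge of $k$ circles. The module $F:=C_1(Y_0)$ is free of rank $k$. So it is enough to construct the automorphism on $\Lambda_0\oplus F$.

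Summing the $G$-conjugates of a $\ZZ$-linear projection of $F$ onto $\Lambda_0$, we obtain an equivariant map $\pi:F\to\Lambda_0$ that is multiplication by $|G|$ on $\Lambda_0$. The map
$$\theta:\Lambda_0\oplus F\to\Lambda_0,\qquad(x,x')\mapsto ux+\pi(x')$$
is surjective. On the Tate cohomology of every subgroup of $G$ it induces multiplication by $u$, which is bijective. So its kernel $K$ is projective of rank $k$, and $\theta$ splits.

The module $K$ is isomorphic to the kernel of the surjection $F\to\Lambda_0/u$ induced by $\pi$. Reducing \eqref{eq-chains} for $Y_0$ modulo $u$ shows that $\Lambda_0/u$ has a finite free resolution. Hence $K$ is stably free, and thus $K\cong F$. The composition $\Lambda_0\oplus F\cong\Lambda_0\oplus K\cong\Lambda_0\oplus F$, whose first component is $\theta$, is the required automorphism.
\end{proof}

\begin{example}
The quaternion group of order eight is generated by two elements, and its Swan module $(N,3)$ is not stably free (see \cite{M71} and \cite{S83}). Hence for every curve $X$ of genus at least two the spaces $M_X(8,1)$ and $M_X(8,3)$ are not affinely isomorphic.

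They are not even homotopy equivalent. Indeed, if a subgroup $H\subseteq G_Y$ fixes a point of $\Pic^d(Y)$, then $d\varepsilon_Y$ restricts to zero on $H$. By lemma \ref{lemma-model}(b) for the covering $Y\to Y/H$, the order of $H$ then divides $d$. So for $\gcd(r,d)=1$ all components of $M_X(r,d)$ are compact flat manifolds. By Bieberbach's theorem, two such manifolds with isomorphic fundamental groups are affinely isomorphic. In genus one, by contrast, both spaces are equal to $X$.
\end{example}

\begin{remark}
Theorems \ref{thm-main} and \ref{thm-det} are tropical counterparts of the non-abelian Torelli theorems of algebraic geometry (see \cite{MN68}, \cite{NR75} and \cite{KP95}). For a combinatorial counterpart of a different kind we refer to \cite[section 9]{BGM26}. We have not settled whether the bound on $g$ in theorem \ref{thm-affine} can be dropped, nor whether example \ref{ex-integral} has analogues in rank $r\geq3$.
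\end{remark}

\end{document}
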